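\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Problem}
\numberwithin{equation}{section}

\title[Nearly intersecting families]{The range of the Erd\H os--Ko--Rado bound for nearly intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an intersecting family of $k$-subsets of an $n$-set, the sizes of the pairwise intersections of any $\ell$ members add up to at least $\binom\ell2$. Frankl, Katona and Nagy showed that, for large $n$, the Erd\H os--Ko--Rado bound still holds if this sum is only required to exceed $\binom{\ell-1}2$. Katona and Wang asked how large $n$ has to be in results of this kind.

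We prove that the threshold in the Frankl--Katona--Nagy theorem has order $k\ell$ for all $k,\ell\ge3$. It is exactly $\ell(k-1)+2$ when $\ell\ge C\sqrt{k\ln k}$, and this range is optimal up to the constant $C$. For $k\ge\ell^2$ and $\ell\to\infty$, the threshold is $k(\ell+(1+o(1))\ln\ell)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
We write $[n]:=\{1,\ldots,n\}$ and $[2,n]:=[n]\setminus\{1\}$, and $\binom Xk$ denotes the collection of $k$-element subsets of $X$. A family of sets is {\it intersecting} if no two of its members are disjoint. A {\it star} in $\binom{[n]}k$ consists of all $k$-sets through one element. Stars are extremal in the basic result on intersecting families.

\begin{thm}[Erd\H os, Ko, Rado \cite{EKR}]\label{thmekr}
If $n\ge2k$ and $\ff\subset\binom{[n]}k$ is intersecting, then $|\ff|\le\binom{n-1}{k-1}$.
\end{thm}

For sets $F_1,\ldots,F_\ell$, put
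$$s(F_1,\ldots,F_\ell):=\sum_{1\le i<j\le\ell}|F_i\cap F_j|.$$
This sum is at least $\binom\ell2$ for members of an intersecting family. Let us call a family {\it $\ell$-nearly intersecting} if any $\ell$ distinct members satisfy
\begin{equation}\label{eqdef}
s(F_1,\ldots,F_\ell)\ge\binom{\ell-1}2+1.
\end{equation}
For $\ell=2$ these are the intersecting families. For $\ell\ge3$ the condition is weaker, and yet it leads to the same bound.

\begin{thm}[Frankl, Katona, Nagy; see \cite{KW}]\label{thmfkn}
If $n$ is sufficiently large in terms of $k$ and $\ell$, then every $\ell$-nearly intersecting family $\ff\subset\binom{[n]}k$ satisfies $|\ff|\le\binom{n-1}{k-1}$.
\end{thm}

The term $1$ in \eqref{eqdef} is needed, as one sees by adding a set to a star. Katona and Wang \cite{KW} solved the problem without this term and treated $t$-intersecting versions, again for large $n$. They asked for a good bound on the values of $n$ for which such statements hold. Conditions on the sum of the intersections of three sets were also studied by Nagy \cite{Na}.

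In this paper, we answer the question of Katona and Wang for Theorem~\ref{thmfkn}. Let $n_0(k,\ell)$ be the least integer such that its conclusion holds for all $n\ge n_0(k,\ell)$. There is an easy lower bound:
\begin{equation}\label{eqlow}
n_0(k,\ell)\ge\ell(k-1)+2.
\end{equation}
Indeed, let $n=\ell(k-1)+1$, and add one set $B$ to the star with centre $1$. Take $B$ and $\ell-1$ members of the star. The element $1$ contributes $\binom{\ell-1}2$ to the sum $s$. The traces of these $\ell$ sets on $[2,n]$ have total size $n$, so two of the traces meet. Thus the enlarged family is $\ell$-nearly intersecting.

Our main theorem shows that \eqref{eqlow} always has the right order, and that it is exact unless $\ell$ is small in comparison to $k$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let $k,\ell\ge3$, and suppose that either
\begin{itemize}
\item[(a)] $n\ge k(\ell+C\ln\ell)$, or
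\item[(b)] $n\ge\ell(k-1)+2$ and $\ell^2\ge Ck\ln\ell$.
\end{itemize}
Then every $\ell$-nearly intersecting family $\ff\subset\binom{[n]}k$ satisfies $|\ff|\le\binom{n-1}{k-1}$, with equality only for stars.
\end{thm}

In particular, $n_0(k,\ell)=\Theta(k\ell)$ uniformly in $k,\ell\ge3$, and
$$n_0(k,\ell)=\ell(k-1)+2\qquad\text{whenever }\ \ell^2\ge Ck\ln\ell.$$
For smaller $\ell$, a different construction beats the star. The next theorem shows that the logarithm in (a) and the restriction on $\ell$ in (b) are both necessary, and it finds the coefficient of the logarithm.

\begin{thm}\label{thm2}
For every $\delta\in(0,1)$ there is a constant $C$ such that the following holds for all $\ell\ge C$.
\begin{itemize}
\item[(i)] If $k\ge\ell^2$ and $n\ge k(\ell+(1+\delta)\ln\ell)$, then the conclusion of Theorem~\ref{thm1} is valid.
\item[(ii)] If $k\ge C\ell^2/\ln\ell$, then $n_0(k,\ell)>k(\ell+(1-\delta)\ln\ell)$.
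\end{itemize}
\end{thm}

We have not tried to make the constants $C$ explicit. The proofs do not use Theorem~\ref{thmfkn}.

Both upper bounds are proved by a stability argument. Close to a star, we show that the sets avoiding the centre are outnumbered by the sets that they exclude from the star. Far from a star, we use averaging. For intersecting families, trade-offs of the first kind are due to Frankl \cite{Fr} and to Kupavskii and Zakharov \cite{KZ}, and Kupavskii \cite{Ku} combined them with averaging. In our range, two independent random $k$-sets typically share about $k/\ell$ elements, which may be far too many. We therefore average over dependent choices, constructed by a variant of Marton's coupling \cite{Ma}.

\section{Preliminaries}\label{sec2}

The {\it density} of $\G\subset\binom Xr$ is $|\G|/\binom{|X|}r$. Let $d_i(\G)$ be the number of members containing $i$, and let $\Delta(\G):=\max_id_i(\G)$. We write $z_+:=\max\{z,0\}$, and $\|\cdot\|$ is the Euclidean norm.

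For $0<\rho<1/e$ and $z\ge-\rho$, put
$$\psi_\rho(z):=(\rho+z)\ln\Big(1+\frac z\rho\Big)-z=z^2\int_0^1\frac{1-u}{\rho+uz}\,du.$$
This function is convex and nonnegative, and $\psi_\rho(z)/z^2$ is decreasing. Since $\psi_\rho(\theta)\ge\theta\ln\frac\theta{e\rho}$ for $\theta>0$, we get
\begin{equation}\label{eqpsi1}
z^2\le\frac{\theta\,\psi_\rho(z)}{\ln\frac\theta{e\rho}}\qquad\text{if }\ -\rho\le z\le\theta\ \text{ and }\ \theta>e\rho.
\end{equation}
Maximizing $tz-\psi_\rho(z)$ over $z$, we also get
\begin{equation}\label{eqpsi2}
tz\le\psi_\rho(z)+\rho(e^t-1-t)\qquad\text{for }t>0.
\end{equation}

Our first lemma is used close to a star. It combines the spectrum of the Kneser graph with a version of Chang's inequality (cf.~\cite{IMR}).

\begin{lem}\label{lemmix}
Let $|X|=N$ and $\rho=r/N<1/e$. Let $\M,\Ss\subset\binom Xr$ have densities $\mu,\sigma>0$, and let $(M,S)$ be a uniformly random ordered pair of disjoint $r$-subsets of $X$. Then
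$$\Pp(M\in\M,\ S\in\Ss)\le\mu\sigma+\mu\sigma\,\frac{\sqrt{\ln\frac1\mu\,\ln\frac1\sigma}}{(1-\rho)^2\ln\frac1{e\rho}}+\Big(\frac\rho{1-\rho}\Big)^2\sqrt{\mu\sigma}.$$
\end{lem}

\begin{proof}
We use the uniform measure on $\binom Xr$. The normalized adjacency operator of the Kneser graph has eigenvalues $(-1)^j\binom{N-r-j}{r-j}/\binom{N-r}r$ for $0\le j\le r$, see \cite{Lo}. The $j$-th one is at most $(\rho/(1-\rho))^j$ in absolute value. The eigenspace for $j=0$ consists of the constants. The eigenspace for $j=1$ consists of the functions $g_a(G)=\sum_{i\in G}a_i$ with $\sum_ia_i=0$.

Let $\G\subset\binom Xr$ have density $\gamma>0$, and put $x_i:=d_i(\G)/|\G|$. We have
$$\E g_a^2=\frac N{N-1}\rho(1-\rho)\|a\|^2\qquad\text{and}\qquad\E(1_\G\, g_a)=\gamma\sum_ia_i(x_i-\rho).$$
Hence the projection of $1_\G$ on the eigenspace for $j=1$ has squared norm at most
\begin{equation}\label{eqproj}
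\frac{\gamma^2}{\rho(1-\rho)}\sum_i(x_i-\rho)^2.
\end{equation}
The numbers $x_i/\rho$ have mean $1$. By Maclaurin's inequality, the average of $\prod_{i\in G}(x_i/\rho)$ over all $r$-sets $G$ is at most $1$, so its average over $\G$ is at most $1/\gamma$. Jensen's inequality gives
$$\sum_i\psi_\rho(x_i-\rho)=\sum_ix_i\ln\frac{x_i}\rho\le\ln\frac1\gamma.$$
By \eqref{eqpsi1} with $\theta=1$, the sum in \eqref{eqproj} is at most $\ln\frac1\gamma/\ln\frac1{e\rho}$.

Now expand $1_\M$ and $1_\Ss$ in eigenfunctions. By the Cauchy--Schwarz inequality, the three terms in the lemma bound the contributions of $j=0$, $j=1$ and $j\ge2$, respectively.
\end{proof}

The second lemma chooses members of $\ell$ families so that they overlap very little. Each set is given its own random part of the ground set, and we bound by entropy the extent to which it has to leave that part.

\begin{lem}\label{lemsample}
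Let $k,\ell\ge3$ and $p:=k/n<1/e$. Let $t>0$ and $\frac{k-1}n\le q\le\frac1\ell$, and put $\lambda:=\frac q{1-q}$. For each $j\in[\ell]$, let $\G_j$ be a family of density $\gamma_j>0$ in $\binom{[n]}k$ or in $\binom{[n]}{k-1}$. Put
$$L_j:=\ln\frac2{\gamma_j},\qquad L:=\max_jL_j,\qquad f_j:=\frac{L_j}t+\Big(k\,\frac{e^t-1}t-qn\Big)_+.$$
Then there are random sets $G_j\in\G_j$ and vectors $z_j\in[0,1]^n$ such that
\begin{equation}\label{eqz}
z_{ji}\le\frac{d_i(\G_j)}{|\G_j|}+2p\quad(i\in[n]),\qquad\sum_{i=1}^n\psi_p(z_{ji})\le L_j,
\end{equation}
and, for all $j\ne h$,
\begin{equation}\label{eqpair}
\E|G_j\cap G_h|\le\langle z_j,z_h\rangle+\lambda(f_j+f_h)+\frac{\lambda L}{\ln\frac1{ep}}+5p.
\end{equation}
\end{lem}

\begin{proof}
We construct random sets $H_j$, each containing a member $G_j$ of $\G_j$, and bound $\E|H_j\cap H_h|$.

We first describe the distribution of one set $H_j$. Let $r$ be the size of the members of $\G_j$, and let $Y$ be binomial with parameters $n,p$. The mean $k$ of $Y$ is an integer, so it is also a median \cite{KB}, and $\Pp(Y\ge k)\ge1/2$. Choose $|H_j|$ according to the law of $Y$ conditioned on $Y\ge k$. Independently, take a uniformly random member of $\G_j$, and extend it uniformly at random to a set of this size.

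Given $|H_j|=m$, any particular $m$-set has probability at most
$$\frac{\binom mr}{\gamma_j\binom nr\binom{n-r}{m-r}}=\frac1{\gamma_j\binom nm}.$$
Thus $\Pp(H_j=H)\le\frac2{\gamma_j}p^{|H|}(1-p)^{n-|H|}$ for every $H\subset[n]$. So the relative entropy of $H_j$ with respect to the $p$-biased product measure is at most $L_j$. Also,
$$\E|H_j|-r\le1+2\E(Y-k)_+=1+\E|Y-k|\le1+\sqrt k\le k,$$
whence
\begin{equation}\label{eqmarg}
\E|H_j|\le2k\qquad\text{and}\qquad\Pp(i\in H_j)\le\frac{d_i(\G_j)}{|\G_j|}+2p.
\end{equation}

Let $\nu_{ji}$ be the conditional probability that $i\in H_j$ given $H_j\cap[i-1]$, and put
$$w_{ji}:=(\nu_{ji}-p)_+,\qquad\eta_{ji}:=(\nu_{ji}-q)_+,\qquad z_{ji}:=\E w_{ji}.$$
For $\nu\in[0,1]$ we have $(1-\nu)\ln\frac{1-\nu}{1-p}\ge p-\nu$, and so
$$\nu\ln\frac\nu p+(1-\nu)\ln\frac{1-\nu}{1-p}\ge\psi_p(\nu-p)\ge\psi_p((\nu-p)_+).$$
The chain rule for relative entropy now gives
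\begin{equation}\label{eqchain}
\sum_i\E\psi_p(w_{ji})\le L_j.
\end{equation}
Since $z_{ji}\le\Pp(i\in H_j)$, the bounds \eqref{eqz} follow from \eqref{eqmarg}, \eqref{eqchain} and convexity. By \eqref{eqpsi2},
$$\eta_{ji}\le(w_{ji}+p-q)_+\le\frac{\psi_p(w_{ji})}t+\Big(p\,\frac{e^t-1}t-q\Big)_+.$$
Using this, \eqref{eqchain} and \eqref{eqpsi1} with $\theta=1$, we obtain
\begin{equation}\label{eqmom}
\sum_i\E\eta_{ji}\le f_j\qquad\text{and}\qquad\sum_i\E w_{ji}^2\le\frac L{\ln\frac1{ep}}.
\end{equation}

Next, we generate $H_1,\ldots,H_\ell$ together. Give the elements of $[n]$ independent labels from $\{0,1,\ldots,\ell\}$, each nonzero label having probability $q$. Let $W_j$ be the set of elements labelled $j$. For $i=1,\ldots,n$ in turn, put $i$ into $H_j$ with probability
$$\min\Big\{\frac{\nu_{ji}}q,1\Big\}\ \text{ if }i\in W_j,\qquad\frac{\eta_{ji}}{1-q}\ \text{ if }i\notin W_j,$$
using fresh independent randomness for each pair $(j,i)$. Given everything concerning the elements $1,\ldots,i-1$, the element $i$ enters $H_j$ with probability $\min\{\nu_{ji},q\}+\eta_{ji}=\nu_{ji}$. Therefore $H_j$ has the required distribution.

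Under the same conditioning, $i$ enters both $H_j$ and $H_h$ with probability at most
$$\frac{q(\eta_{ji}+\eta_{hi})}{1-q}+\frac{1-2q}{(1-q)^2}\,\eta_{ji}\eta_{hi}\le\lambda(\eta_{ji}+\eta_{hi})+\Big(w_{ji}+\frac1n\Big)\Big(w_{hi}+\frac1n\Big).$$
Here we used $p-q\le1/n$. Take expectations and sum over $i$. By \eqref{eqmom} and the bound $\sum_iz_{ji}\le2k$,
\begin{equation}\label{eqHH}
\E|H_j\cap H_h|\le\lambda(f_j+f_h)+\sum_i\E(w_{ji}w_{hi})+5p.
\end{equation}

It remains to estimate the last sum. Given the labels, $w_{ji}$ and $w_{hi}$ are independent, and their conditional means are functions of $W_j$ and of $W_h$, respectively. Expand these functions in the orthonormal basis
$$\chi_S(W)=\prod_{x\in S}\frac{1_{x\in W}-q}{\sqrt{q(1-q)}},\qquad S\subset[n].$$
The expectation of $\chi_S(W_j)\chi_T(W_h)$ is $(-\lambda)^{|S|}$ if $S=T$, and $0$ otherwise. As $\lambda<1$, it follows that
$$\E(w_{ji}w_{hi})\le z_{ji}z_{hi}+\frac\lambda2\big(\E w_{ji}^2+\E w_{hi}^2\big).$$
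Together with \eqref{eqmom} and \eqref{eqHH}, this gives \eqref{eqpair}.
\end{proof}

\subsection{Calculations}\label{seccalc}

Here we choose the parameters in Lemma~\ref{lemsample}. We work in one of two settings.
\begin{itemize}
\item[(I)] We have $k,\ell\ge3$, and (a) or (b) of Theorem~\ref{thm1} holds. We put $\kappa:=0$.
\item[(II)] We have $\ell\ge C$, $k\ge\ell^2$ and $k(\ell+(1+\delta)\ln\ell)\le n\le2k\ell$. We put $\kappa:=\frac1{2+\delta}$.
\end{itemize}
In both settings, put
$$p:=\frac kn,\qquad\eps:=\frac{1-2\kappa}{30}.$$
From now on, $o(1)$ denotes a quantity that tends to $0$ as $C\to\infty$, with $\delta$ fixed, uniformly in all other parameters. We always assume that $C$ is sufficiently large. In both settings,
\begin{equation}\label{eqbasic}
n\ge\ell(k-1)+2,\qquad p\ell\le\frac k{k-1}\le\frac32,\qquad p=o(1).
\end{equation}
For the last relation under (b), note that $\ell\ge\sqrt C$.

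For $b\in\{0,1,2\}$, call a family in $\binom{[n]}k$ or $\binom{[n]}{k-1}$ {\it $b$-large} if it has at least $\ell$ members and density at least $\eps p^b/2$. Put $\tau(\G):=\min\{1,2\Delta(\G)/|\G|\}$.

\begin{cor}\label{corsample}
Assume (I) or (II). Let $\G$ be $b$-large and $\G'$ be $b'$-large, and write $\tau=\tau(\G)$, $\tau'=\tau(\G')$. Let $a,a'$ be nonnegative integers with $a+a'=\ell$. Then one can choose $a$ sets from $\G$ and $a'$ sets from $\G'$ whose sum $s$ of pairwise intersection sizes satisfies
\begin{equation}\label{eqs}
s\le3\tau\binom a2+3\sqrt{\tau\tau'}\,aa'+3\tau'\binom{a'}2+\kappa\ell(ab+a'b')+o(\ell^2).
\end{equation}
Moreover, if $s\le\binom{\ell-1}2$, then the sets chosen from each family are distinct.
\end{cor}

\begin{proof}
In setting (I), let $\G_1,\ldots,\G_a$ be pairwise disjoint subfamilies of $\G$, each of size $\lfloor|\G|/a\rfloor\ge|\G|/(2a)$. In setting (II), let them all equal $\G$. Obtain $\G_{a+1},\ldots,\G_\ell$ from $\G'$ in the same way. The last assertion is then automatic in (I). In (II) it holds because two equal sets contribute at least $k-1>\binom{\ell-1}2$ to $s$.

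We apply Lemma~\ref{lemsample} with $q:=\min\{1/\ell,2p\}$, so that $\lambda\le3p$. By \eqref{eqbasic}, every $\G_j$ has density at least $\eps p^3/6$. Hence
\begin{equation}\label{eqL}
L\le(3+o(1))\ln\frac1p,
\end{equation}
and the last two terms in \eqref{eqpair} are $o(1)$. We claim that $t$ can be chosen so that
\begin{equation}\label{eqf}
\lambda f_j\le\kappa b+o(1)\ \text{ for }j\le a,\qquad\lambda f_j\le\kappa b'+o(1)\ \text{ for }j>a.
\end{equation}

Consider setting (I). If $q=2p$, take $t=1$. Then $f_j\le L$, and $\lambda L=o(1)$. Otherwise $q=1/\ell$ and $\ell>1/(2p)$, so $1/\ell=o(1)$ and $L=O(\ln\ell)$. Take $t=\min\{1,\sqrt C\,\ell^{-1}\ln\ell\}$. We have $(e^t-1)/t\le1+t$. The quantity $k(1+t)-n/\ell$ is nonpositive under (a), and it is at most $kt+1\le\ell/\sqrt C+1$ under (b). In either case
$$f_j=O\big(\ln\ell+\ell/\sqrt C\big)=o(\ell).$$
Since $\lambda=1/(\ell-1)$, this proves \eqref{eqf}.

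In setting (II) we have $\ell\le1/p\le2\ell$, so $q=1/\ell$. Take $t=(2+\delta)\ell^{-1}\ln\ell$. Then
$$k\,\frac{e^t-1}t=k\Big(1+\big(1+\tfrac\delta2+o(1)\big)\frac{\ln\ell}\ell\Big)\le qn,$$
and so $f_j=L_j/t$. For $j\le a$ we have $L_j\le(b+o(1))\ln\ell$, and similarly for $j>a$. Again \eqref{eqf} follows.

Finally, we estimate the inner products in \eqref{eqpair}. If $a>0$, let $\bar z$ be the average of $z_1,\ldots,z_a$. By \eqref{eqz} and convexity, $\sum_i\psi_p(\bar z_i)\le L$, and all entries of $\bar z$ are at most
$$\theta:=\min\Big\{1,\ \tau+\frac1{\ln(1/p)}\Big\}.$$
As $\ln\frac\theta{ep}=(1-o(1))\ln\frac1p$, the bounds \eqref{eqpsi1} and \eqref{eqL} give $\|\bar z\|^2\le3\tau+o(1)$. Since $\sum_{j\le a}\|z_j\|^2\ge a\|\bar z\|^2$, we have
$$\sum_{j<h\le a}\langle z_j,z_h\rangle\le\binom a2\|\bar z\|^2.$$
The same applies to the average $\bar z'$ of the other $a'$ vectors. The mixed pairs contribute $aa'\langle\bar z,\bar z'\rangle\le aa'\|\bar z\|\|\bar z'\|$. Summing \eqref{eqpair} over all pairs and using \eqref{eqf}, we see that \eqref{eqs} holds in expectation, and hence for some outcome.
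\end{proof}

\section{Proofs}\label{sec3}
\subsection{Proof of Theorem~\ref{thm1}}\label{sec31}

We prove the conclusion of the theorem in both settings (I) and (II); the second is needed for Theorem~\ref{thm2}. Suppose that $\ff\subset\binom{[n]}k$ is $\ell$-nearly intersecting, is not a star, and has $|\ff|\ge\binom{n-1}{k-1}$. Assume that $d_1(\ff)=\Delta(\ff)$, and put
$$\aaa:=\{F\setminus\{1\}:1\in F\in\ff\},\qquad\bb:=\{F\in\ff:1\notin F\},\qquad\M:=\binom{[2,n]}{k-1}\setminus\aaa.$$
Thus $\M$ records the members of the star that are missing from $\ff$. Our assumptions say that
\begin{equation}\label{eqBM}
\bb\ne\emptyset\qquad\text{and}\qquad|\bb|\ge|\M|.
\end{equation}

Take any $B\in\bb$. By \eqref{eqbasic}, the set $[2,n]\setminus B$ has at least $(\ell-1)(k-1)$ elements. Choose in it $\ell-1$ pairwise disjoint $(k-1)$-sets uniformly at random. If they all lay in $\aaa$, then adding $1$ to each of them and taking also $B$ would give $\ell$ distinct members of $\ff$ with $s=\binom{\ell-1}2$. So at least one of them always lies in $\M$. Each of them is uniformly distributed, and therefore
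\begin{equation}\label{eqmiss}
|\{M\in\M:M\cap B=\emptyset\}|\ge\frac1{\ell-1}\binom{n-k-1}{k-1}\qquad\text{for every }B\in\bb.
\end{equation}
In particular, $\mu:=|\M|/\binom{n-1}{k-1}$ is positive. We consider three ranges of $\mu$.
\medskip

\textbf{Case 1. $\mu\le p/20$. }
Let $\Ss$ be the family of all $(k-1)$-subsets of members of $\bb$, and let $\sigma$ be its density in $\binom{[2,n]}{k-1}$. Double counting and \eqref{eqBM} give
\begin{equation}\label{eqsigma}
\sigma\ge\frac{|\bb|}{\binom{n-1}k}\ge\frac{k\mu}{n-k}\ge p\mu.
\end{equation}
Fix $S\in\Ss$. There are $\binom{n-k}{k-1}$ sets in $\binom{[2,n]}{k-1}$ disjoint from $S$. By \eqref{eqmiss} and \eqref{eqbasic}, the proportion of them that lie in $\M$ is at least
$$\frac1{\ell-1}\cdot\frac{n-2k+1}{n-k}\ge\frac{2p}3\cdot\frac34=\frac p2.$$

Apply Lemma~\ref{lemmix} with $X=[2,n]$ and $r=k-1$, so that $\rho\le p$. The probability in that lemma is at least $\sigma p/2$. By \eqref{eqsigma}, both $\mu$ and $\sigma$ are at least $p\mu$, and $\sqrt{\mu\sigma}\le\sigma/\sqrt p$. After division by $\sigma$, the lemma gives
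$$\frac p2\le\mu+(1+o(1))\,\frac{\mu\ln\frac1{p\mu}}{\ln\frac1p}+2p^{3/2}.$$
The function $\mu\ln\frac1{p\mu}$ increases on $(0,1]$. Hence the right hand side is at most $(\frac3{20}+o(1))p$, a contradiction.
\medskip

\textbf{Case 2. $p/20<\mu\le1-\eps$. }
We regard $\aaa$ and $\bb$ as families on $[n]$. The density of $\aaa$ is at least $\eps(1-p)$. Since $n\ge1/p$ is large, we also have $|\aaa|\ge\eps\binom{n-1}2\ge n\ge\ell$. Thus $\aaa$ is $0$-large. Moreover,
$$\tau(\aaa)\le\frac{2\binom{n-2}{k-2}}{\eps\binom{n-1}{k-1}}\le\frac{2p}\eps=o(1).$$
By \eqref{eqBM}, the density of $\bb$ in $\binom{[n]}k$ is at least $p\mu>p^2/20$. As $n-k-1\ge(\ell-1)(k-1)$ and $k\ge3$, the bounds \eqref{eqBM} and \eqref{eqmiss} give
$$|\bb|\ge\frac1{\ell-1}\binom{2\ell-2}2=2\ell-3\ge\ell.$$
Thus $\bb$ is $2$-large.

Put $m:=\lceil\eps\ell\rceil$. Corollary~\ref{corsample} provides $\ell-m$ sets from $\aaa$ and $m$ sets from $\bb$ with
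\begin{equation}\label{eqcase2}
s\le3\binom m2+2\kappa\ell m+o(\ell^2).
\end{equation}
Adding $1$ to the sets from $\aaa$ increases the sum by $\binom{\ell-m}2$. So we obtain $\ell$ distinct members of $\ff$ violating \eqref{eqdef}, provided that
$$s\le D:=\binom{\ell-1}2-\binom{\ell-m}2.$$

If $m=1$, then $\ell\le1/\eps$, and we must be in setting (I). The right hand side of \eqref{eqcase2} is then $o(1)$. Since $s$ is an integer, $s=0=D$.

If $m\ge2$, then $\eps\ell\le m\le2\eps\ell$, and consequently
$$s\le(3\eps+2\kappa+o(1))\,\ell m,\qquad D\ge(m-1)(\ell-m)\ge\Big(1-\frac1m\Big)(1-2\eps)\,\ell m.$$
In setting (I), the first coefficient of $\ell m$ is $\frac1{10}+o(1)$ and the second is at least $\frac7{15}$. In setting (II), we have $1/m=o(1)$ and $3\eps+2\kappa=1-27\eps<1-2\eps$. In both settings $s\le D$.
\medskip

\textbf{Case 3. $\mu>1-\eps$. }
Now $\Delta(\ff)=|\aaa|<\eps|\ff|$, so $\tau(\ff)\le2\eps$. The family $\ff$ has density at least $p$ and at least $\binom{n-1}2\ge\ell$ members, so it is $1$-large. Corollary~\ref{corsample} with $\G=\G'=\ff$, $a=\ell$ and $a'=0$ gives $\ell$ members of $\ff$ with
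$$s\le(3\eps+\kappa+o(1))\,\ell^2.$$
In setting (I), this is $(\frac1{10}+o(1))\ell^2$, while $\binom{\ell-1}2\ge\ell^2/9$ for all $\ell\ge3$. In setting (II), it is $(\frac12-12\eps+o(1))\ell^2$, while $\binom{\ell-1}2=(\frac12-o(1))\ell^2$. In both settings $s\le\binom{\ell-1}2$. The chosen sets are therefore distinct, and they violate \eqref{eqdef}. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{sec32}

For $n\le2k\ell$, part (i) is setting (II), which was treated above. For $n>2k\ell$ and large $\ell$, it follows from Theorem~\ref{thm1}(a).

For part (ii), we use families of the type familiar from the Erd\H os matching problem (cf.~\cite{Fr2}). Given $a$, put $m:=\ell a-\binom{\ell-1}2-1$ and, provided that $1\le m\le n$,
$$\ff_a:=\Big\{F\in\binom{[n]}k:|F\cap[m]|\ge a\Big\}.$$
Take $\ell$ members of $\ff_a$, and let $c_i$ be the number of them that contain $i$. Then
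$$s=\sum_{i=1}^n\binom{c_i}2\ge\sum_{i=1}^m(c_i-1)\ge\ell a-m=\binom{\ell-1}2+1.$$
So $\ff_a$ is $\ell$-nearly intersecting. We choose
$$a:=\Big\lceil\frac{\ell^2}{2\ln\ell}\Big\rceil,\qquad n:=\big\lceil k(\ell+(1-\delta)\ln\ell)\big\rceil.$$
Note that $0<m/n\le a/k\le1/C$. It suffices to show that the density of $\ff_a$ exceeds $1/\ell$, because a star has density $k/n<1/\ell$.

Let $Z:=|F\cap[m]|$ for a uniformly random $F\in\binom{[n]}k$. We have
$$\E Z=\frac{mk}n=\Big(a-\frac\ell2+O(1)\Big)\Big(1-\frac{(1-\delta)\ln\ell}\ell+O\Big(\frac{\ln^2\ell}{\ell^2}\Big)\Big)=a-\Big(1-\frac\delta2\Big)\ell+O(\ln\ell),$$
$$\operatorname{Var}Z=\E Z\cdot\Big(1-\frac mn\Big)\frac{n-k}{n-1}=(1+o(1))\,a.$$
Therefore
$$\frac{a-\E Z}{\sqrt{\operatorname{Var}Z}}=\Big(1-\frac\delta2+o(1)\Big)\sqrt{2\ln\ell}.$$
A hypergeometric random variable is distributed as a sum of independent Bernoulli variables \cite{VM}. By the Berry--Esseen theorem, its tail probabilities differ from those of the normal law with the same mean and variance by $O(1/\sqrt{\operatorname{Var}Z})$. Hence
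$$\Pp(Z\ge a)\ge\ell^{-(1-\delta/2)^2-o(1)}-O\Big(\frac{\sqrt{\ln\ell}}\ell\Big)>\frac1\ell,$$
as required. \qed

\section{Conclusion}\label{sec4}
We have found the order of $n_0(k,\ell)$ for all $k,\ell\ge3$, and its exact value for $\ell^2\ge Ck\ln\ell$. For fixed $\ell$ and large $k$, our results determine it only up to a constant factor. For instance, if $\ell=3$, then $\ff_2$ consists of the $k$-sets with at least two elements in $[4]$. Comparing it with a star shows that $\liminf_{k\to\infty}n_0(k,3)/k\ge(5+\sqrt{13})/2$.

\begin{pro}
Let $n\ge\ell(k-1)+2$ and let $k$ be large. Is the maximum size of an $\ell$-nearly intersecting family always attained by a star or by one of the families $\ff_a$?
\end{pro}

Theorems~\ref{thm1} and~\ref{thm2} place the transition to the exact formula at $\ell=\Theta(\sqrt{k\ln k})$. A normal approximation for $\ff_a$ with $a$ close to $k/2$ suggests that the constant is $1$.

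\begin{pro}
Fix $\delta>0$. Is it true that $n_0(k,\ell)=\ell(k-1)+2$ for all large $k$ and all $\ell\ge(1+\delta)\sqrt{k\ln k}$?
\end{pro}

Finally, we have not treated the $t$-intersecting theorems of Katona and Wang, or their theorem for the weaker condition $s\ge\binom{\ell-1}2$. It would be interesting to find the thresholds for these as well.

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, \textit{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{Fr} P. Frankl, \textit{Erd\H os--Ko--Rado theorem with conditions on the maximal degree}, J. Combin. Theory Ser. A 46 (1987), 252--263.

\bibitem{Fr2} P. Frankl, \textit{The shifting technique in extremal set theory}, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{IMR} R. Impagliazzo, C. Moore, A. Russell, \textit{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. 28 (2014), 173--176.

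\bibitem{KB} R. Kaas, J.M. Buhrman, \textit{Mean, median and mode in binomial distributions}, Statist. Neerlandica 34 (1980), 13--18.

\bibitem{KW} G.O.H. Katona, J. Wang, \textit{Nearly Erd\H os--Ko--Rado theorems}, arXiv:2601.06871 (2026).

\bibitem{Ku} A. Kupavskii, \textit{Degree versions of theorems on intersecting families via stability}, J. Combin. Theory Ser. A 168 (2019), 272--287.

\bibitem{KZ} A. Kupavskii, D. Zakharov, \textit{Regular bipartite graphs and intersecting families}, J. Combin. Theory Ser. A 155 (2018), 180--189.

\bibitem{Lo} L. Lov\'asz, \textit{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{Ma} K. Marton, \textit{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.

\bibitem{Na} K. Nagy, \textit{A new intersection condition in extremal set theory}, preprint.

\bibitem{VM} V.A. Vatutin, V.G. Mikhailov, \textit{Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles}, Theory Probab. Appl. 27 (1982), 734--743.

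\end{thebibliography}

\end{document}
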